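# Reeb and Hamiltonian flows whose closed orbits have a common period

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension three, a Reeb flow whose closed orbits have a common period is periodic. We prove this in every dimension for Reeb flows with a circle symmetry whose moment map has a nondegenerate minimum. We also settle the corresponding question for Morse functions on arbitrary closed symplectic manifolds: such a function generates a circle action unless two of its periodic orbits have incommensurable periods.

## 1. Introduction

Let $(Y,\alpha)$ be a closed connected contact manifold of dimension $2n+1\ge3$, with Reeb vector field $R$. A number $T>0$ is a *common period* if the time-$T$ map of the Reeb flow fixes every point that lies on a closed orbit. The form $\alpha$ is *Besse* if all Reeb orbits are closed, and *Zoll* if they also have the same minimal period.

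Besse forms have a common period by a theorem of Wadsley [Wa]. Cristofaro-Gardiner and Mazzucchelli [CGM] proved the converse for $n=1$. They asked whether, in higher dimensions, a contact form whose closed orbits all have the same minimal period must be Zoll. The difficulty is that the hypothesis concerns only the orbits that happen to be closed, and there may be very few of these.

A *circle symmetry* is an action of $\mathbb R/\mathbb Z$ preserving $\alpha$. Its generator $X$ may be tangent to $\ker\alpha$ and may have zeros. We say that the moment map $H=\alpha(X)$ has a *nondegenerate minimum* if it attains its minimum exactly on a finite union of circles, and its Hessian is positive definite transversally to them.

**Theorem 1.1.** *Suppose that $(Y,\alpha)$ has a circle symmetry whose moment map has a nondegenerate minimum. If the closed Reeb orbits have a common period, then $\alpha$ is Besse. In particular, if they all have the same minimal period, then $\alpha$ is Zoll.*

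For autonomous Hamiltonian flows no symmetry is needed, and commensurability of the periods is enough. Let $(M^{2n},\omega)$, $n\geq1$, be a connected symplectic manifold, and let $H\in C^\infty(M)$ have compact sublevel sets. We write $\operatorname{Per}(H)$ for the set of all periods, minimal or not, of nonconstant periodic orbits of the flow $\varphi_H^t$.

**Theorem 1.2.** *Suppose that $H$ has a nondegenerate local minimum. Then either $\varphi_H^T=\mathrm{id}$ for some $T>0$, or $\operatorname{Per}(H)$ contains two numbers with irrational ratio.*

Nothing is assumed about the other critical points, or about the classes $[\omega]$ and $c_1(M)$. The main step is the following statement.

**Theorem 1.3.** *Let $N$ be a compact Morse–Bott manifold of local minima of $H$, and suppose that $d\varphi^T_H=\mathrm{id}$ on $TM|_N$ for some $T>0$. Then either $\varphi_H^T=\mathrm{id}$, or $\operatorname{Per}(H)$ contains intervals arbitrarily close to $T$.*

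We record three consequences.

**Corollary 1.4.** *Let $(Y,\alpha_0)$ be a prequantization bundle over a closed connected symplectic manifold $B$ of positive dimension, and let $F>0$ be a Morse function on $B$. If the closed Reeb orbits of $\alpha_0/F$ have a common period, then $F$ generates a Hamiltonian circle action on $B$.*

**Corollary 1.5.** *Let $Q$ be a closed connected Riemannian manifold of dimension at least two, with an isometric circle action generated by $K$. Suppose that $|K|$ attains its maximum on finitely many orbits, nondegenerately in the transverse directions. If the lengths of all prime closed geodesics divide a fixed number, then every geodesic is closed.*

**Corollary 1.6.** *In Theorem 1.2, suppose that $\omega$ is exact and that all periods are commensurable. Then a symplectomorphism $M\cong\mathbb C^n$ takes $H$ to a harmonic oscillator $e_0+\frac12\sum\nu_j|z_j|^2$.*

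**Remark 1.7.** We do not answer the question of [CGM] for arbitrary contact forms. A positive answer would give two closed orbits for every Reeb flow on the standard sphere, which is listed as open in [CGG].

In Theorem 1.2, some assumption on the critical points is necessary. Zehnder [Ze] found nonconstant Hamiltonians on irrational symplectic tori without nonconstant periodic orbits. The product of such a flow with a rotation of $S^2$ is not periodic, although its periodic orbits have a common period.

Earlier characterizations of periodic flows by their periods are either low-dimensional [MS, CGM], or assume the coincidence of suitable spectral invariants [GGM, GRT]. Hamiltonians that are assumed to be periodic on levels near a minimum are studied in [BBS]. The Weinstein–Moser theorem [We1, Mo] produces periodic orbits near a minimum, but gives no information away from it. To our knowledge, Theorem 1.1 is the first positive result on the question of [CGM] in higher dimensions that needs no assumption of convexity, on indices, or on the topology of $Y$.

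Our proofs are finite-dimensional. The reduction to a function on each level in Section 3.1 is a variant of those of Weinstein [We2] and Ginzburg [Gi]. Section 3.2 adapts Fuller's index [Fu] and the global Lyapunov centre theorem [AY, CM] to flows with two parameters.

## 2. Basic constructions

### 2.1. The two-parameter flow and its periods

We treat two cases together.

* **(R)** $Y,\alpha,R,X,H$ are as in Theorem 1.1 and $\omega=d\alpha$. We put $g_1=(0,1)$.
* **(H)** $Y=M\times\mathbb R/\mathbb Z$, $\alpha=d\theta$ and $R=\partial_\theta$, while $\omega$, $H$ and $X=X_H$ come from $M$. We put $g_1=(1,0)$.

In both cases $\alpha\wedge\omega^n$ is a volume form, $R$ spans $\ker\omega$, and $\iota_X\omega=-dH$. The fields $R$ and $X$ commute and preserve $\alpha$, $\omega$ and $H$. We obtain an action of $\mathbb R^2$,
$$\varphi^g=\varphi_R^a\circ\varphi_X^b,\qquad g=(a,b),\qquad\text{with }\varphi^{g_1}=\mathrm{id}.$$
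We put $\xi=\ker\alpha$ and $c=\alpha(X)$. The words *regular* and *critical* refer to $H$. A point is regular if and only if $R$ and $X$ are independent there; at a critical point $X=cR$. Let $\Lambda_x\subset\mathbb R^2$ be the stabilizer of $x$.

**Lemma 2.1.** *On each sublevel set of $H$ there is a constant $C_0$ such that*
$$[\Lambda_x:\mathbb Zg+\mathbb Zg']\le C_0|\det(g,g')|$$
*for all regular $x$ and all linearly independent $g,g'\in\Lambda_x$.*

*Proof.* By Yorke's theorem [Yo], a nonconstant periodic orbit of an $L$-Lipschitz vector field on Euclidean space has period at least $2\pi/L$. Embed $Y$ in Euclidean space and apply this to extensions of the fields $aR+bX$ with $a^2+b^2=1$. The nonzero vectors of $\Lambda_x$ then have length bounded below, uniformly in $x$. Hence the covolume of $\Lambda_x$ is bounded below as well. ∎

**Lemma 2.2.** *For each $b$, the set of $a$ such that $\varphi^{(a,b)}$ has a fixed point has measure zero.*

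*Proof.* In case (H) this set lies in $\mathbb Z$. In case (R), take a small disc $D$ transverse to $R$ through a fixed point of $\varphi^{(a_*,b)}$. Define $a(y)$ near $a_*$ by the condition $P(y):=\varphi^{(a(y),b)}(y)\in D$. Then $P^*\alpha=\alpha+da$ on $D$. Thus fixed points of $P$ are critical points of
$$y\mapsto a(y)-\int_{[y,P(y)]}\alpha,$$
with critical value $a(y)$. Apply Sard's theorem in countably many such charts. ∎

**Definition 2.3.** We call $g_0\in\mathbb R^2$ *thin* if it is linearly independent of $g_1$ and has a neighbourhood $U$ such that
$$S=\{b\mid \varphi^{(a,b)}\text{ has a regular fixed point for some }(a,b)\in U\}$$
has empty interior.

In case (H), the vector $(0,T)$ with $T>0$ is thin if and only if some neighbourhood of $T$ contains no interval of periods.

**Lemma 2.4.** *In case (R), suppose that $T$ is a common period. Then every $(a_0,b_0)$ with $a_0\ne0$ is thin.*

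*Proof.* Let $\varphi^{(a,b)}$ fix a regular point $x$, where $a\neq0$ and $b=j/q$ in lowest terms. Then $\varphi_R^{qa}(x)=x$, so the Reeb orbit of $x$ is closed and $(T,0)\in\Lambda_x$. The order of $(a,b)$ modulo $\mathbb Z(T,0)+\mathbb Z(0,1)$ is at least $q$. By Lemma 2.1, $q\le C_0T$. So $S$ misses all rationals of large denominator. ∎

### 2.2. A mountain pass lemma

The next lemma uses the mountain pass construction of [AR], with a parameter.

**Lemma 2.5.** *Let $B$ be a closed manifold and $\Phi:(0,\delta]\times B\to\mathbb R$ a smooth function with $\max_y|\Phi(e,y)|=o(e)$ as $e\to0$. If the set*
$$\Sigma=\{\partial_e\Phi(e,y)\mid d_y\Phi(e,y)=0\}$$
*has empty interior, then $\Phi\equiv0$.*

*Proof.* It suffices to show $\max\Phi(\delta,\cdot)\le0$, since we may replace $\Phi$ by $-\Phi$ and decrease $\delta$. For $s>0$ put $\Phi_s=\Phi-se$, extended continuously by zero to $e=0$. Let
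$$m(s)=\sup_\gamma\ \min_\gamma\Phi_s,$$
where $\gamma$ runs over continuous paths from $\{0\}\times B$ to $\{\delta\}\times B$. The function $m$ is continuous. It is negative, because $\Phi_s<0$ on $\{e\}\times B$ for small $e>0$.

We claim that $m(s)+s\delta$ is a critical value of $\Phi(\delta,\cdot)$ whenever $s\notin\Sigma$. Suppose it is not. For small $\eta>0$, the band $\{|\Phi_s-m(s)|\le\eta\}$ is compact in $(0,\delta]\times B$. It contains no critical point of $\Phi_s$, since $s\notin\Sigma$, and no critical point of the restriction of $\Phi_s$ to the boundary.

Hence there is a compactly supported vector field $v$, tangent to the boundary, with $d\Phi_s(v)\ge0$ everywhere and $d\Phi_s(v)=1$ on the band. Its flow takes a path with minimum greater than $m(s)-\eta$ to one with minimum at least $m(s)+\eta$. This is impossible, and the claim follows.

The critical values of $\Phi(\delta,\cdot)$ form a compact nowhere dense set, and the complement of $\Sigma$ is dense. By continuity, $m(s)+s\delta$ equals a constant $\kappa$. Letting $s\to0$ gives $\kappa\le0$. On the other hand, the path $[0,\delta]\times\{y\}$ gives
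$$\kappa\ge\min_e\big(\Phi(e,y)+s(\delta-e)\big).$$
The right side tends to $\Phi(\delta,y)$ as $s\to\infty$. ∎

### 2.3. The linearized flow at a minimum

Let $\gamma$ be a circle of local minima of $H$ with positive definite transverse Hessian. It is an orbit of $R$. The function $c$ is constant on it, and $Z=X-cR$ vanishes along it.

The stabilizer of $x\in\gamma$ acts on $\xi_x$ preserving both $\omega$ and the Hessian. It therefore acts through an abelian subgroup of a unitary group. Diagonalizing, and transporting the eigenlines along $\gamma$, gives an $\mathbb R^2$-invariant splitting into Hermitian line bundles
$$\xi|_\gamma=E_1\oplus\dots\oplus E_n .\tag{2.1}$$
The quadratic part of $H$ is $\frac12\sum\nu_j|z_j|^2$ with $\nu_j>0$, and the linearized flow of $Z$ multiplies $E_j$ by $e^{i\nu_jt}$.

## 3. Proofs of the theorems

### 3.1. Propagation of periodicity

The aim of this section is the following result.

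**Theorem 3.1.** *Let $g_0=(a_0,b_0)$ be thin. Suppose that $\varphi^{g_0}$ has the same $1$-jet as the identity at every point of a compact connected Morse–Bott manifold of local minima of $H$. Then $\varphi^{g_0}=\mathrm{id}$.*

We enlarge the periodic region level by level, and describe it as follows.

**Definition 3.2.** A *block* at level $e_0$ is a compact connected set $N$, relatively open in $\{H\le e_0\}$, with these properties.

1. The map $\varphi^{g_0}$ has the same $1$-jet as the identity at every point of $N$.
2. Near each critical point in $N\cap\{H=e_0\}$ there are coordinates $(z_+,z_-,w)$ with $H=e_0+|z_+|^2-|z_-|^2$.
3. Either $N$ is a manifold of local minima, or $N$ is the closure of a component $V$ of $\{H<e_0\}$ and $\dim z_-\ge2$ at all the points in (2).

**Proposition 3.3.** *If $g_0$ is thin and $N$ is a block, then $\varphi^{g_0}=\mathrm{id}$ on a neighbourhood of $N$.*

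The proof has three steps. In Step 1 we construct a return map just outside $N$. In Step 2 we find a function whose critical points on the levels of $H$ are fixed points of this map. In Step 3 we apply Lemma 2.5.

*Proof.* Let $W_\delta$ be the component of $\{H\le e_0+\delta\}$ containing $N$. These sets shrink to $N$ as $\delta\to0$. For small $\delta$, the set $W_\delta\setminus N$ lies in $\{H>e_0\}$ and has no critical points. We may assume that it is nonempty. It is then diffeomorphic to $(0,\delta]\times B$, with $B$ closed and with first coordinate $H-e_0$.

Choose an $\omega$-compatible complex structure $J$ on $\xi$. Use the metric $\omega(\cdot,J\cdot)$ on $\xi$, extended so that $R$ is a unit normal to $\xi$. On $W_\delta\setminus N$ put
$$r=\operatorname{dist}(\cdot,N),\qquad \rho=|dH|=|X-cR|,\qquad \mathbf n=(X-cR)/\rho .$$
The local forms of $H$ at regular points and at the points in (2) give
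$$r^2\le C(H-e_0),\qquad r\le C\rho. \tag{3.1}$$
All error terms below are uniform as $\delta\to0$.

**Step 1.** Let $\Delta(x,g)=\exp_x^{-1}\varphi^g(x)$. By (1), we have $\Delta(x,g_0)=O(r^2)$ and $d\varphi^{g_0}=\mathrm{id}+O(r)$. Fix $x$, and for $(\sigma,\eta)=O(r^2)$ put
$$g=g_0+\Big(\sigma-\frac{c(x)\eta}{\rho(x)},\ \frac{\eta}{\rho(x)}\Big).$$
Then $g-g_0=O(r)$ by (3.1). The vector field corresponding to $g-g_0$ has size $O(r^2)$ at $x$ and Lipschitz constant $O(r)$. Hence $y=\varphi^g(x)$ lies within $O(r^2)$ of $x$. It follows that
$$\partial_\sigma y=R(y)=R(x)+O(r^2),\qquad \partial_\eta y=\frac{X(y)-c(x)R(y)}{\rho(x)}=\mathbf n(x)+O(r).\tag{3.2}$$

So the map $(\sigma,\eta)\mapsto(\langle\Delta,R\rangle,\langle\Delta,\mathbf n\rangle)$ has derivative $I+O(r)$, and its value at the origin is $O(r^2)$. It has a unique zero in a disc of radius $C'r^2$. This defines a smooth map $g(x)=(a(x),b(x))$. Write
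$$\psi(x)=\varphi^{g(x)}(x),\qquad \Delta(x)=\Delta(x,g(x)),\qquad \tau(x)=b(x)-b_0 .$$
By construction $\Delta\perp R$, $\Delta\perp\mathbf n$ and $\Delta=O(r^2)$.

We claim that
$$d\psi=\mathrm{id}+O(r).\tag{3.3}$$
For a unit vector $u$ we have $d\psi(u)=u+v+O(r)$, where $v=da(u)R+db(u)X$ is evaluated at $\psi(x)$. By (3.2), $v$ lies in a plane that is $O(r)$-close to $\operatorname{span}(R,\mathbf n)$. Moreover,
$$\nabla_u\Delta=v+O(r)(1+|v|).$$
Now differentiate the two orthogonality relations. Since $|\nabla\mathbf n|=O(1/\rho)$, both $\langle\nabla_u\Delta,R\rangle$ and $\langle\nabla_u\Delta,\mathbf n\rangle$ are $O(r)$. Therefore $|v|=O(r)(1+|v|)$, which proves (3.3).

**Step 2.** Near the diagonal in $Y\times Y$ define a $1$-form
$$\lambda_{(x,y)}(u,u')=\int_0^1\omega\big(\dot\ell(s),\mathcal J(s)\big)\,ds .$$
Here $\ell$ is the short geodesic from $x$ to $y$, and $\mathcal J$ is the Jacobi field along it with end values $u,u'$. Then $d\lambda=\mathrm{pr}_2^*\omega-\mathrm{pr}_1^*\omega$, and $\lambda$ vanishes at points of the diagonal.

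Put $G(x,g)=(x,\varphi^g(x))$. Since $\iota_R\omega=0$ and $\iota_X\omega=-dH$, we have $G^*d\lambda=-db\wedge dH$. Thus
$$\Theta=G^*\lambda+(b-b_0)\,dH$$
is a closed form on $W_{\delta_0}\times D$, for a small $\delta_0$ and a small disc $D$ around $g_0$. It vanishes at the points of $N\times\{g_0\}$.

The form $\Theta$ is exact. Indeed, in the first case of (3), $W_{\delta_0}$ deformation retracts to $N$. In the second case, Morse–Bott theory shows that $W_{\delta_0}$ is obtained, up to homotopy, from a subset of $V$ by attaching disc bundles of rank at least two. So every loop in $W_{\delta_0}$ is homotopic into $V$.

Let $A$ be the primitive of $\Theta$ that vanishes on $N\times\{g_0\}$. For $\delta\ll\delta_0$ define $\Phi(x)=A(x,g(x))$ on $W_\delta\setminus N$. Integrating $\Theta$ along a shortest geodesic from $N$ gives $A(x,g_0)=O(r^3)$. Integrating from $(x,g_0)$ to $(x,g(x))$ adds $O(r^4)$. By (3.1),
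$$\Phi=O(r^3)=o(H-e_0).\tag{3.4}$$
Furthermore $d\Phi=\beta+\tau\,dH$, where $\beta=(\mathrm{id},\psi)^*\lambda$. By (3.3),
$$\beta(u)=\omega(\Delta,u)+O(r|\Delta||u|).$$

Suppose that $d\Phi$ vanishes on $\ker dH$ at $x$. We have $\Delta\in\xi$ and $\nabla H=-\rho J\mathbf n$, so $J\Delta\in\ker dH$. Hence
$$0=\beta(J\Delta)=(1+O(r))|\Delta|^2 .$$
We conclude that at every critical point of $\Phi$ on a level of $H$,
$$\varphi^{g(x)}(x)=x\qquad\text{and}\qquad d\Phi=\tau(x)\,dH.\tag{3.5}$$

**Step 3.** By (3.5), the set $\Sigma$ of Lemma 2.5 lies in $S-b_0$ once $\delta$ is small. So it has empty interior, and (3.4) gives $\Phi\equiv0$.

Now (3.5) holds at every point, so $\psi=\mathrm{id}$ and $b\equiv b_0$. From $\psi^*\alpha=\alpha+da$ we get $da=0$. Since $a(x)\to a_0$ as $H(x)\to e_0$, we have $g\equiv g_0$. ∎

Next we show that the periodic region can only run into critical points of the form (2). This is why the theorems need no assumption on the other critical points.

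**Proposition 3.4.** *Let $g_0$ be independent of $g_1$, and let $V$ be a component of $\{H<e_0\}$ on which $\varphi^{g_0}=\mathrm{id}$. Then $N=\overline V$ is a block.*

*Proof.* Property (1) is clear. Near a regular point of $N\setminus V$, the set $N$ coincides with $\{H\le e_0\}$. Let $x\in N\setminus V$ be critical, and put $Z=X-c(x)R$.

The torus $\mathbb R^2/(\mathbb Zg_0+\mathbb Zg_1)$ acts on $N$. The closure of the subgroup generated by $Z$ fixes $x$. It is not the whole torus, because $R(x)\neq0$. So it is a circle, and $\varphi_Z^{t_0}=\mathrm{id}$ on $N$ for some $t_0>0$.

Divide a flow box around $x$ by $R$ and choose Darboux coordinates centred at the image of $x$. Then $H$ descends to a function $h$, and $Z$ descends to $X_h$. The set $V$ descends to a union $V'$ of components of $\{h<e_0\}$, with $0\in\overline{V'}$. The time-$t_0$ map $f$ of $X_h$ is the identity on $V'$ near $0$. Hence $f-\mathrm{id}$ vanishes to infinite order on $\overline{V'}$ near $0$.

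In particular, $L=dX_h(0)$ satisfies $e^{t_0L}=I$. So $\mathbb R^{2n}=\operatorname{im}L\oplus\ker L$, and the two summands are symplectically orthogonal. The Hessian of $h$ is nondegenerate on $\operatorname{im}L$. Its index is even, since it is invariant under the circle action $e^{tL}$, which has no nonzero fixed vector there.

Apply the Morse lemma with parameter $w\in\ker L$ on the affine spaces $w+\operatorname{im}L$. It gives
$$h=e_0+|z_+|^2-|z_-|^2+h_0(w),\qquad h_0(0)=0 .$$
Let $y(w)$ be the point with $z_\pm=0$ and parameter $w$. There $dh$ annihilates $\operatorname{im}L$, so $X_h(y)\in\ker L$. Therefore
$$f(y)-y=\int_0^{t_0}d\varphi^t_h\big(X_h(y)\big)\,dt=t_0X_h(y)+o(|X_h(y)|).$$
On a small ball this yields
$$|dh_0(w)|\le C\,|f(y(w))-y(w)|.\tag{3.6}$$

Suppose first that $\dim z_-=0$. Take a point of $V'$ near $0$ and shrink its coordinate $z_+$ to zero. This shows that $y(w)\in V'$ for all $w$ in some component of $\{h_0<0\}$. By (3.6), $h_0$ is a negative constant on this component. The component is then both open and closed in the ball, which contradicts $h_0(0)=0$.

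Hence $\dim z_-\ge2$. Work in a box $|z_\pm|<\varepsilon$, $|w|<\varepsilon'$ on which $|h_0|<\varepsilon^2/4$. The set $\{h<e_0\}$ is connected in this box. Indeed, any of its points can be moved within it to the connected subset $\{z_+=0,\ |z_-|>\varepsilon/2\}$. So this set is contained in $V'$.

Consequently $y(w)$ lies within distance $C|h_0(w)|^{1/2}$ of $\overline{V'}$. Now (3.6) gives
$$|dh_0|\le C|h_0|,$$
and Gronwall's inequality gives $h_0\equiv0$. This proves (2) and (3). It also shows that $N$ coincides with $\{H\le e_0\}$ near $x$. ∎

*Proof of Theorem 3.1.* The given manifold of minima is a block. For $e$ above its level, let $V_e$ be the component of $\{H<e\}$ containing it. By Proposition 3.3, $\varphi^{g_0}=\mathrm{id}$ on some $V_e$. Let $e_*$ be the supremum of all such $e$.

If $e_*<\infty$, then $\varphi^{g_0}=\mathrm{id}$ on $V_{e_*}=\bigcup_{e<e_*}V_e$. By Propositions 3.4 and 3.3, it is the identity on a neighbourhood of the block $\overline{V_{e_*}}$. This neighbourhood contains $V_e$ for some $e>e_*$, a contradiction. So $e_*=\infty$, and the sets $V_e$ exhaust $Y$. ∎

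### 3.2. Periodic orbits issuing from the minimum

To apply Theorem 3.1 we must show that the linearized flow at the minimum is periodic. We use the following continuation result.

**Proposition 3.5.** *Let $W$ be a component of $\{H\le e_1\}$. Suppose that $H|_W$ attains its minimum $e_0<e_1$ exactly on a finite union $\Gamma$ of nondegenerate circles. Let $g_0=(a_0,b_0)$ be thin, and suppose that $d\varphi^{g_0}$ fixes a nonzero vector of $\xi|_\Gamma$. Then $\varphi^{g_0}$ has a fixed point in $W\setminus\Gamma$ that is critical or lies on $\{H=e_1\}$.*

*Proof.* Assume that there is no such point. We define a homology class, show that it vanishes, and then compute it to be nonzero.

**Step 1: an isolating rectangle.** There is an arbitrarily small rectangle $Q=[a_-,a_+]\times[b_-,b_+]$ around $g_0$ such that $\varphi^g$ has no regular fixed point in $W$ for $g\in\partial Q$. To find it, first use Lemma 2.2 to choose $a_\pm$ so that $\varphi^{(a_\pm,b_0)}$ has no fixed point. Then choose $b_\pm\notin S$ very close to $b_0$.

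Take $Q$ so small that the following hold for all $g\in Q$.

* The vector $g$ is independent of $g_1$.
* No fixed point of $\varphi^g$ in $W\setminus\Gamma$ is critical or lies on $\{H=e_1\}$. This is possible by compactness.
* If $g\neq g_0$, then $d\varphi^g$ fixes no nonzero vector of $\xi|_\Gamma$. This is possible by Section 2.3.

Call $E_j$ *resonant* if it is a summand in (2.1), over any circle of $\Gamma$, on which $d\varphi^{g_0}$ is the identity. There is at least one. The unit circle bundle of a resonant $E_j$ is a single orbit $\mathbb R^2/\Lambda_j$. The lattice $\Lambda_j$ contains $\Lambda_0=\mathbb Zg_0+\mathbb Zg_1$, with some index $k_j$.

Fix an odd prime $p$ larger than all $k_j$, larger than the numerator of $\sum1/k_j$, and larger than $C_0\max_Q|\det(g,g_1)|$.

**Step 2: the class.** Choose a metric that is invariant under the circle action $s\mapsto\varphi^{sg_1}$. Along $\Gamma$, require that $R\perp\xi$ and that the metric agree on $\xi$ with the Hermitian metric of (2.1). Let $\chi^\varepsilon$ be the gradient flow of $H$. For $g\in Q$ and small $\varepsilon$, consider the equations
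$$x_{i+1}=\chi^{\varepsilon/p}\varphi^{g/p}(x_i),\qquad i\in\mathbb Z/p. \tag{3.7}$$
They are invariant under $\mathcal G=(\mathbb Z/p)^2$, which acts by the cyclic shift and by the diagonal action of $\varphi^{g_1/p}$.

For small $\delta>0$, let $\mathcal Z$ be the set of solutions with $x_0\in W$ and $\frac1p\sum H(x_i)\ge e_0+\delta$. If a solution has $\varepsilon\ne0$, monotonicity of $H$ along $\chi$ forces $x_0$ to be a critical fixed point of $\varphi^g$. Step 1 excludes this on $\mathcal Z$. So $\varepsilon=0$ on $\mathcal Z$, and $x_0$ is a regular fixed point of $\varphi^g$. The set $\mathcal Z$ is compact, and it avoids $\partial Q$ and the level $e_1$.

The group $\mathcal G$ acts freely on $\mathcal Z$. Otherwise $\mathbb Zg+\mathbb Zg_1$ would have index at least $p$ in $\Lambda_{x_0}$, contrary to Lemma 2.1.

Using the exponential map, we write (3.7) near $\mathcal Z$ as the vanishing of an equivariant section of the oriented bundle $\bigoplus_i T_{x_i}Y$. Its rank is three less than the number of unknowns. Since $p$ is odd, $\mathcal G$ preserves the orientations. Divide by $\mathcal G$ and perturb the section to be transverse.

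The zero set is a compact oriented $3$-manifold carrying a principal $\mathcal G$-bundle. Its boundary lies in the slice $\frac1p\sum H(x_i)=e_0+\delta$. The zero set in this slice therefore represents the class
$$\iota=0\in H_2(B\mathcal G;\mathbb F_p).$$
On the other hand, $\iota$ depends only on the equations in the slice. It is unchanged by homotopies of these equations with compact zero set and free action.

**Step 3: the computation.** Use a tubular neighbourhood of $\Gamma$ that is equivariant for the circle action, and rescale its fibres by $\sqrt\delta$. As $\delta\to0$, the flows converge smoothly on compact sets to their linearizations, and $(H-e_0)/\delta$ converges to $\frac12\sum\nu_j|z_j|^2$. The linearization of $\chi^\varepsilon$ multiplies $E_j$ by $e^{\nu_j\varepsilon}$.

In the limit the solutions have $g=g_0$ and $\varepsilon=0$, and lie in the sum of the resonant bundles. The action on them is free, since $p\nmid k_j$. So we may compute $\iota$ in the linear model.

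Now multiply the right side of (3.7) by $e^{i\theta_j/p}$ on each resonant $E_j$. Choose the $\theta_j$ small, with pairwise distinct ratios $\theta_j/\nu_j$. This is an admissible homotopy. A solution must have $g=g_0+\tau(-c,1)$, and the multiplier of the $p$-fold composition on $E_j$ is
$$e^{i\theta_j+\nu_j(\varepsilon+i\tau)}.$$
So the zero set in the slice is a disjoint union of tori $T_j\cong\mathbb R^2/\Lambda_j$, one in each resonant $E_j$, with $\varepsilon=0$ and $\tau=-\theta_j/\nu_j$.

These tori are cut out transversally and with the same sign. To see this, eliminate $x_1,\dots,x_{p-1}$, so that (3.7) becomes a fixed point equation for one map. At a point of $T_j$, the tangent space splits as
$$\operatorname{span}(R,X,\nabla H)\oplus\bigoplus_{k\ne j}E_k .$$
The derivative of the map is the identity on the first summand. On the second it is complex linear without eigenvalue $1$. The derivatives in the parameters $(a,b,\varepsilon)$ are $(R,X,\nabla H)$. Hence every $T_j$ is oriented by $(R,X)$, up to a sign depending only on $n$ and $p$.

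The two generators of $\mathcal G$ act on $T_j$ as translations by $g_0/p$ and $g_1/p$. So $\mathbb R^2/\Lambda_0\to T_j$ is an equivariant covering of degree $k_j$.

Let $u\in H_2(B\mathcal G;\mathbb F_p)$ be the class of the torus $\mathbb R^2/p^{-1}\Lambda_0$ with its $\mathcal G$-cover $\mathbb R^2/\Lambda_0$. It is nonzero, because it pairs nontrivially with the product of the two standard classes in $H^1(B\mathcal G;\mathbb F_p)$. We obtain
$$\iota=\pm\Big(\sum_j\frac1{k_j}\Big)u\neq0$$
by the choice of $p$. This contradicts Step 2. ∎

### 3.3. Conclusion of the proofs

*Proof of Theorem 1.3.* If some neighbourhood of $T$ contains no interval of periods, then $g_0=(0,T)$ is thin. Apply Theorem 3.1 in case (H) to a component of $N\times\mathbb R/\mathbb Z$. ∎

*Proof of Theorem 1.2.* Suppose that all periods are commensurable. Then $\operatorname{Per}(H)$ is countable, so $(0,t)$ is thin for every $t>0$.

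Let $x_0$ be the given minimum, with frequencies $\nu_1,\dots,\nu_n$. Take $e_1$ slightly above $H(x_0)$, and let $W$ be the component of $\{H\le e_1\}\subset Y$ containing $\{x_0\}\times\mathbb R/\mathbb Z$. It has no other critical points.

Proposition 3.5 with $g_0=(0,2\pi/\nu_j)$ shows that $2\pi/\nu_j\in\operatorname{Per}(H)$ for each $j$. So these numbers have a common multiple $T$, and $d\varphi_H^T(x_0)=\mathrm{id}$. Theorem 1.3 gives $\varphi_H^T=\mathrm{id}$. ∎

*Proof of Theorem 1.1.* Let $T$ be a common period. If $x$ is a critical point with $H(x)=e$, then $X=eR$ along its Reeb orbit. Hence $\varphi^{(a,b)}(x)=\varphi_R^{a+eb}(x)$, and so
$$\varphi^{(a,b)}(x)=x\quad\Longrightarrow\quad a+eb\in\mathbb QT.\tag{3.8}$$
Taking $(a,b)=g_1$ shows that every critical value lies in $\mathbb QT$.

Let $\gamma$ be one of the circles on which $H$ attains its minimum $e_0$. It is a closed Reeb orbit, so $d\varphi_R^T$ acts on each $E_j$ by a unit complex number $\mu_j$. Choose $b$ with
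$$\mu_je^{i\nu_jb}=1\qquad\text{and}\qquad e_0b\neq T,$$
and put $g_0=(T-e_0b,b)$. Then $d\varphi^{g_0}$ is the identity on $E_j$, and $g_0$ is thin by Lemma 2.4.

Apply Proposition 3.5 with $W=Y$ and $e_1>\max H$. It shows that $\varphi^{g_0}$ fixes a critical point with value $e>e_0$. By (3.8), $(e-e_0)b\in\mathbb QT$. Since $e-e_0$ is a nonzero element of $\mathbb QT$, the number $b$ is rational.

The admissible values of $b$ form a coset of $(2\pi/\nu_j)\mathbb Z$ with at most one element removed. As they are all rational, $\nu_j\in2\pi\mathbb Q$. Therefore $\mu_j=e^{-i\nu_jb}$ is a root of unity.

This holds for every $j$. So for some $k\geq1$, the map $\varphi_R^{kT}$ has the same $1$-jet as the identity along $\gamma$. The vector $(kT,0)$ is thin by Lemma 2.4, and Theorem 3.1 gives $\varphi_R^{kT}=\mathrm{id}$. ∎

## 4. Proofs of Corollaries

### 4.1. Prequantization bundles and geodesic flows

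*Proof of Corollary 1.4.* The fibrewise circle action preserves $\alpha_0/F$, and its moment map is $1/F$. This has a nondegenerate minimum along the fibres over the global maxima of $F$. By Theorem 1.1, the Reeb flow is periodic. It projects to the Hamiltonian flow of $F$, up to the direction of time, so that flow is periodic too. ∎

*Proof of Corollary 1.5.* The geodesic flow is a Reeb flow on the connected unit tangent bundle of $Q$. The lift of the action generated by $-K$ is a circle symmetry with moment map $H(q,v)=-\langle K(q),v\rangle$.

Where $K\ne0$, this equals $-|K(q)|\cos\theta$, with $\theta$ the angle between $v$ and $K(q)$. So $H$ has a nondegenerate minimum along the lifts $v=K/|K|$ of the orbits on which $|K|$ is maximal. Theorem 1.1 applies. ∎

### 4.2. Exact symplectic manifolds

*Proof of Corollary 1.6.* By Theorem 1.2 the flow is a circle action, and the rest is a standard argument. Near the given minimum $x_0$, choose an equivariant Darboux chart in which $H=e_0+\frac12\sum\nu_j|z_j|^2$. Average a primitive $\lambda$ of $\omega$ over the circle. After subtracting the differential of an invariant function, we may assume that $\lambda$ is the radial primitive near $x_0$.

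Invariance gives $d(\lambda(X_H))=dH$, so $\lambda(X_H)=H-e_0$. Thus $e_0$ is the only critical value, and it is the minimum of $H$. Each set $\{H\le e\}$ with $e>e_0$ is then a deformation retract of $M$, and so it is connected. Hence $H^{-1}(e_0)$ is connected, and it equals $\{x_0\}$.

The Liouville field $v$ of $\lambda$ satisfies $dH(v)=H-e_0$. So it is complete, and all its backward trajectories converge to $x_0$. The formula
$$z\mapsto\varphi_v^t(e^{-t/2}z),\qquad t\gg0,$$
therefore extends the chart to a symplectomorphism $\mathbb C^n\to M$ that takes the oscillator to $H$. ∎
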